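\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}{Definition}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathcal D}}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\we{\wedge}
\newcommand\ot{\otimes}
\newcommand\z{\sigma}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{\bf Differential invariants and\\ the converse of Noether's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of Takens for transitive algebraic pseudogroups: symmetries and their conservation laws force a variational principle in all orders if and only if there are only finitely many independent differential invariants. In every dimension $n\ge2$ we construct a polynomial natural divergence-free symmetric tensor of a metric that is not an Euler-Lagrange expression. In dimension four we prove that the least order of such a tensor is five.\footnote{Keywords: differential invariant, Tresse derivative, source form, Helmholtz operator, conservation law, natural tensor, Takens' problem.}
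\end{abstract}

\section*{Introduction}

By the theorem of E.\,Noether, every symmetry of a variational problem preserves the Euler-Lagrange equations and gives them a conservation law. In 1977 F.\,Takens \cite{Ta} asked about the converse. Suppose a system of equations is invariant under a Lie algebra of vector fields, and each of these fields generates a conservation law. Does the system come from a Lagrangian?

The central case is that of gravitation. Here the question is whether every symmetric tensor $T^{ab}$, naturally built from a metric and identically satisfying $\nabla_aT^{ab}=0$, is the variation of an action. This is true in order two \cite{Lo,Ta}, and I.\,Anderson and J.\,Pohjanpelto \cite{AP3} proved it in order three. The general statement, sometimes called Takens' conjecture, was expected to hold \cite{D,DP} and to the best of our knowledge has remained open.

In this paper we show that it is false. The source of the counter-examples is the algebra of {\it differential invariants\/}, whose global structure was described by B.\,Kruglikov and V.\,Lychagin \cite{KL}. In their setting the size of this algebra decides Takens' problem for every pseudogroup. We also prove that in dimension four the conjecture does hold in order four, which locates the exact order where it fails.

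\subsection{Source forms with symmetries and conservation laws}

Let $\pi:M\to B$ be a bundle with $\dim B=n$ and adapted coordinates $(x^i,u^\alpha)$. A {\it source form\/} is a form $\Delta=\Delta_\alpha\,du^\alpha\we dx$, where $dx=dx^1\we\dots\we dx^n$ and the $\Delta_\alpha$ are smooth functions of finite order on an open subset of $J^\infty\pi$. We call it {\it variational\/} if locally $\Delta_\alpha=\mathsf{E}_\alpha(L)$, where $\mathsf{E}$ is the Euler-Lagrange operator. The Lagrangian $L$ may have any order and need not be invariant.

Let $G$ be a Lie pseudogroup of projectable transformations of $M$ and $\mathcal{G}$ its sheaf of vector fields. The generating function of $X=X^i(x)\p_{x^i}+X^\alpha(x,u)\p_{u^\alpha}$ is $\vp_X^\alpha=X^\alpha-X^iu^\alpha_i$.

\begin{dfn}
A Noether form of $G$ is a $G$-invariant source form $\Delta$ such that $\vp_X^\alpha\Delta_\alpha$ is locally a total divergence for every $X\in\mathcal{G}$.
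\end{dfn}

Takens' problem asks whether Noether forms are variational. Following \cite{KL}, we call $G$ {\it algebraic\/} if the jets of its elements fixing a point form algebraic groups. A function is {\it rational\/} if it is rational along the fibers of $J^k\pi\to M$ and smooth in the remaining variables.

Now let $\pi$ be the bundle of metrics of a fixed, arbitrary signature. A {\it natural tensor of order\/} $k$ is a symmetric tensor $T^{ab}(g,\p g,\dots,\p^kg)$, smooth on the whole jet space and equivariant under orientation preserving local diffeomorphisms. It is {\it polynomial\/} if it is a polynomial expression in the curvature $\op{Rm}$ and its covariant derivatives. Its source form is $\sqrt{|g|}\,T^{ab}dg_{ab}\we dx$, and this is a Noether form exactly when $\nabla_aT^{ab}=0$.

\subsection{Main results and discussion}

Our first result is a general criterion.

\begin{theorem}\label{Thm1}
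Let $G$ be an algebraic pseudogroup of projectable transformations acting transitively on $M$. Let $r\le\infty$ be the maximal number of its functionally independent rational differential invariants on $J^\infty\pi$.
\begin{enumerate}
\item If $r\le n$, then every Noether form of $G$ is variational.
\item If $r>n$, then $r=\infty$, and $G$ has a rational Noether form that is not variational on any open subset of $J^\infty\pi$.
\end{enumerate}
\end{theorem}

Rational forms have poles, while the conjecture for metrics concerns tensors defined everywhere. Our second result removes the poles. For scalar invariants $I_0,\dots,I_n$ of the metric, let $C_0,\dots,C_n$ be the cofactors of the top row of the Gram matrix $\bigl(g(dI_i,dI_j)\bigr)_{0\le i,j\le n}$. Denote by $\ell_I$ the linearization of $I$ with respect to $g$, and by $\ell_I^\dagger$ its formal adjoint with respect to the metric volume. Put
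\begin{equation}\label{T}
T=\sum_{j=0}^n\ell_{I_j}^\dagger(C_j).
\end{equation}

\begin{theorem}\label{Thm2}
In any signature, the polynomial natural tensor (\ref{T}) is divergence-free and is not variational for each of the following choices:
\begin{enumerate}
\item $n\ge2$, $I_0=\Box^nS$ and $I_j=\Box^{j-1}S$ for $1\le j\le n$, where $S$ is the scalar curvature and $\Box=\nabla^a\nabla_a$;
\item $n\ge4$, $I_0=R_{abcd}R^{abcd}$ and $I_j=\op{tr}(\op{Ric}^j)$ for $1\le j\le n$.
\end{enumerate}
In the second case $T$ has order five.
\end{theorem}

The third result extends the range in which the conjecture is true.

\begin{theorem}\label{Thm3}
A divergence-free natural tensor $T$ in dimension $n\ge2$ is variational in each of the following cases:
\begin{enumerate}
\item $n\le4$ and $T$ has order at most four;
\item $T$ has order at most four and is affine in the fourth derivatives;
\item $T$ is polynomial and each of its terms contains at most $3n+3$ derivatives of $g$, a factor $\nabla^s\op{Rm}$ being counted as $s+2$.
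\end{enumerate}
\end{theorem}

Thus {\it in dimension four Takens' conjecture is true up to order four and false in order five\/}. Part 2 contains the theorem of \cite{AP3}. We also parametrize all divergence-free natural tensors on generic metrics (Proposition \ref{all}).

Two questions are left open: order four in dimensions $n\ge5$ for tensors nonlinear in the highest derivatives, and the least order of a counter-example for $n=2,3$. As in \cite{Ta,AP3}, we study the source form itself and do not consider variational multipliers.

\subsection{Overview of the problem and outline of the paper}

Earlier positive answers to Takens' problem assume a bound on the order or on the polynomial degree. They cover second order scalar equations and polynomial systems of low degree \cite{Ta,AP1}, as well as second order vector and gauge field theories \cite{AP2,MPV}. For translations and for gauge transformations on a fixed background, examples show that such bounds are needed \cite{AP1,MPV}. Invariance under all diffeomorphisms appeared to be much more rigid; see the survey \cite{DP}.

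Differential invariants are commonly used to write down invariant variational problems \cite{KO,KSS}. We use them to produce non-variational ones, by imitating a familiar situation in mechanics.

\medskip

{\bf Example.} For curves in $\R^3$ let $\Delta=z\,(\dot x\,dy-\dot y\,dx)\we dt$. This is the Lorentz force of the magnetic field $z\,dy\we dx$. It is invariant under reparametrizations and does no work, so it is a Noether form. It is not variational, because the magnetic field is not closed.

\medskip

We replace $x,y,z$ by $n+2$ differential invariants. The use of $n$ invariants as coordinates goes back to Tresse (see \cite{ALV,KL}), and in relativity it underlies the construction of observables \cite{BK,Kh}. Two ideas in the proof of Theorem \ref{Thm3} are also known: a divergence identity forces polynomiality in the highest derivatives \cite{AD,AP3}, and translations bound the degree of the Helmholtz operator from below \cite{AP1}. We combine them with a scaling limit and an analysis of the resulting symbols.

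Section \ref{S1} collects the tools. Section \ref{S2} contains the construction and the proofs of Theorems \ref{Thm1} and \ref{Thm2}. Theorem \ref{Thm3} is proved in Section \ref{S3}, and Section \ref{S4} gives examples.

\section{Variational calculus and Tresse derivatives}\label{S1}

In this section we recall the standard facts we need, and then describe how a function varies when $n$ other functions serve as coordinates.

\subsection{The Helmholtz operator}

Let $\D_i$ be the total derivatives and $\hat df=\D_i(f)\,dx^i$ the horizontal differential. The linearization of a function $f$ on $J^\infty\pi$ is the operator
$$
\ell_f(\vp)=\sum\frac{\p f}{\p u^\alpha_\z}\,\D_\z\vp^\alpha .
$$
Let $A$ be a linear operator in total derivatives from variations $\vp$ to horizontal $n$-forms. Integration by parts gives a unique source form $\Delta$ such that $A(\vp)-\vp^\alpha\Delta_\alpha\,dx$ is a total divergence for all $\vp$. This correspondence commutes with projectable transformations.

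The {\it Helmholtz operator\/} of $\Delta$ is $H_\Delta=\ell_\Delta-\ell_\Delta^*$, the adjoint being taken with respect to $dx$. A source form is variational if and only if $H_\Delta=0$ \cite[\S5.4]{Ol}. For a projectable field $X$ one has
$$
L_X\Delta=\ell_\Delta(\vp_X)+\ell^*_{\vp_X}(\Delta),\qquad
\mathsf{E}(\vp_X^\alpha\Delta_\alpha)=\ell^*_\Delta(\vp_X)+\ell^*_{\vp_X}(\Delta).
$$
Both expressions vanish for a Noether form. Subtracting, we get the basic identity of \cite{Ta,AP1}:
\begin{equation}\label{HX}
H_\Delta(\vp_X)=0\qquad\text{for all }X\in\mathcal{G}.
\end{equation}

\subsection{Rational differential invariants}\label{S12}

We use the following consequence of Rosenlicht's theorem \cite[\S\S2.1--2.2]{KL}. Let $G$ be algebraic and transitive on $M$. Then every $J^k\pi$ has an open dense subset on which the space $\{X^{(k)}:X\in\mathcal{G}\}$ tangent to the orbit is the common kernel of the differentials of the rational invariants of order $\le k$.

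Note also that functionally independent rational invariants have independent differentials on an open dense set. Indeed, the locus of dependence is invariant and Zariski closed in each fiber over $M$, so by transitivity it is proper in each fiber.

\subsection{Linearization in Tresse coordinates}

Let $f_1,\dots,f_n$ be functions with $\hat df_1\we\dots\we\hat df_n=W\,dx$, $W\ne0$. The Tresse derivatives $\hat\p_j$ are defined by $\hat df=\sum\hat\p_j(f)\,\hat df_j$. For any function $f$ put
\begin{equation}\label{theta}
\theta_f=\ell_f-\sum_{j=1}^n\hat\p_j(f)\,\ell_{f_j}.
\end{equation}
Along a family of sections $u+s\vp$, the functions $(s,f_1,\dots,f_n)$ are local coordinates on $\R\times B$. By the chain rule, the partial derivatives of $f$ in these coordinates are $\theta_f(\vp)$ and $\hat\p_1f,\dots,\hat\p_nf$.

\begin{lem}\label{comm}
The operator $\theta_f$ vanishes at a point if and only if $df=\sum\hat\p_j(f)\,df_j$ there. Moreover $\theta_{\hat\p_jf}=\hat\p_j\circ\theta_f$.
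\end{lem}

\begin{proof}
The form $df-\sum\hat\p_j(f)\,df_j$ has zero horizontal part, and its coefficients at the $du^\alpha_\z$ are those of $\theta_f$. The second claim says that partial derivatives commute.
\end{proof}

\begin{lem}\label{indep}
Let $r\le n$ and $dI_1\we\dots\we dI_r\ne0$ on an open subset of $J^\infty\pi$. Then $\hat dI_1\we\dots\we\hat dI_r\ne0$ on an open dense part of this subset.
\end{lem}

\begin{proof}
We use induction on $r$. If the step fails, there is an open set where $\hat dI_1,\dots,\hat dI_{r-1}$ are independent and $\hat dI_r$ lies in their span. Complete $I_1,\dots,I_{r-1}$ by some of the $x^i$ to a system $f_1,\dots,f_n$ as above. Then $\hat\p_jI_r=0$ for $j\ge r$, and so $\hat\p_n\circ\theta_{I_r}=0$. Composition with $\hat\p_n$ raises the order of a nonzero operator by one, hence $\theta_{I_r}=0$. By Lemma \ref{comm}, $dI_r$ is a combination of $dI_1,\dots,dI_{r-1}$, a contradiction.
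\end{proof}

\section{Source forms built from differential invariants}\label{S2}

In this section we attach a Noether form to any $n+2$ differential invariants and compute its Helmholtz operator.

\subsection{Jacobian source forms}

For functions $I_0,\dots,I_n$ on an open subset of $J^\infty\pi$ let
$$
A(\vp)=\det\begin{pmatrix}
\ell_{I_0}(\vp)&\dots&\ell_{I_n}(\vp)\\
\D_1I_0&\dots&\D_1I_n\\
\vdots&&\vdots\\
\D_nI_0&\dots&\D_nI_n
\end{pmatrix}dx .
$$

\begin{dfn}
For one more function $F$, the Jacobian form $\Delta[F;I_0,\dots,I_n]$ is the source form of the operator $\vp\mapsto F\,A(\vp)$.
\end{dfn}

Where $\hat dI_1\we\dots\we\hat dI_n=W\,dx\ne0$, we use (\ref{theta}) with $f_j=I_j$. Column operations then give $A=W\theta_{I_0}\,dx$.

\begin{prop}\label{noether}
If $F,I_0,\dots,I_n$ are differential invariants of $G$, then their Jacobian form $\Delta$ is a Noether form of $G$.
\end{prop}

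\begin{proof}
The operator $A$ is built from $\ell_{I_j}$ and $\hat dI_j$ by exterior multiplication, so $\Delta$ is invariant. For $X\in\mathcal{G}$ the invariance of $I_j$ reads $\ell_{I_j}(\vp_X)=-X^i\D_iI_j$. Thus the top row of the determinant is a combination of the others, and $A(\vp_X)=0$. Consequently $\vp_X^\alpha\Delta_\alpha$ is a total divergence.
\end{proof}

\begin{prop}\label{helm}
Where $W\neq0$, the Helmholtz operator of $\Delta[F;I_0,\dots,I_n]$ is
\begin{equation}\label{HJ}
H=\theta_{I_0}^*\circ W\theta_F-\theta_F^*\circ W\theta_{I_0}.
\end{equation}
If $\theta_F$ and $\theta_{I_0}$ are nonzero of orders $p$ and $q$ on an open set, and $p+q$ is odd, then $H$ is nonzero of order $p+q$ there.
\end{prop}

\begin{proof}
Take a family $u+s\vp+t\psi$, where $\vp(x)$ and $\psi(x)$ have small compact support. Let $\omega$ be the pullback of $F\,dI_0\we\dots\we dI_n$ to $\R^2\times B$. On the slices $\{(s,t)\}\times B$ we have
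$$
\int\vp^\alpha\Delta_\alpha\,dx=\int i_{\p_s}\omega,\qquad
\int\psi^\alpha\Delta_\alpha\,dx=\int i_{\p_t}\omega .
$$
The formulas of Cartan and Stokes give
$$
\int\psi\cdot H(\vp)\,dx=\p_s\!\int i_{\p_t}\omega-\p_t\!\int i_{\p_s}\omega=\int i_{\p_t}i_{\p_s}d\omega .
$$
In the coordinates $(s,t,I_1,\dots,I_n)$,
$$
d\omega=\bigl(\theta_F(\vp)\theta_{I_0}(\psi)-\theta_F(\psi)\theta_{I_0}(\vp)\bigr)\,ds\we dt\we dI_1\we\dots\we dI_n ,
$$
and (\ref{HJ}) follows.

Let $a(\eta)$ and $b(\eta)$ be the principal symbols of $\theta_{I_0}$ and $\theta_F$. For odd $p+q$ the symbol of $H$ in order $p+q$ is $(-1)^qW\,(a\ot b+b\ot a)$. It is nonzero for a generic covector $\eta$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $r\le n$, and let $I_1,\dots,I_r$ be independent rational invariants. Given a Noether form $\Delta$, choose $k$ not less than the orders of the $I_j$ and of the operator $H_\Delta$. Consider a generic point $a\in J^\infty\pi$ and its projection $a_k\in J^k\pi$.

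By \S\ref{S12} the vectors $X^{(k)}$ at $a_k$ fill $\bigcap\op{Ker}dI_j$. By Lemma \ref{indep} the $dI_j$ stay independent on the horizontal plane spanned by the $\D_i$ at $a$. Hence every tangent vector at $a_k$ equals $X^{(k)}-v^i\D_i$ for some $X\in\mathcal{G}$ and $v\in\R^n$. If the vector is vertical over $B$, then $v^i=X^i$, and its components are $\D_\z\vp_X^\alpha$, $|\z|\le k$. So the $k$-jets of the generating functions at $a$ are arbitrary, and (\ref{HX}) shows that $H_\Delta$ vanishes at $a$. By density $H_\Delta=0$.

Let now $r>n$, and let $I_0,\dots,I_n$ be independent rational invariants. By Lemmas \ref{comm} and \ref{indep}, $W\ne0$ and $\theta_{I_0}\ne0$ on an open dense set. The functions $\hat\p_1^{\,i}I_0$ are rational invariants. Their operators (\ref{theta}) equal $\hat\p_1^{\,i}\circ\theta_{I_0}$ and have distinct orders, so these invariants are independent and $r=\infty$.

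Take $F=\hat\p_1I_0$. Then $\Delta[F;I_0,\dots,I_n]$ is a rational Noether form by Proposition \ref{noether}. The orders of $\theta_F$ and $\theta_{I_0}$ differ by one, so by Proposition \ref{helm} its Helmholtz operator is nonzero on a dense set.
\end{proof}

\subsection{Non-variational natural tensors}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Since $g(dI_i,dI_j)=g^{ab}\D_aI_i\,\D_bI_j$, multiplication of determinants gives, for a variation $h$ of the metric,
$$
\sum_jC_j\,\ell_{I_j}(h)\,\sqrt{|g|}\,dx=F\,A(h),\qquad F=\pm\frac{W}{\sqrt{|g|}},
$$
where the sign is that of $\det g$. So the source form of $T$ is $\Delta[F;I_0,\dots,I_n]$. As in Proposition \ref{noether}, $A(L_Xg)=0$ for every vector field $X$. For $X$ with compact support this yields $\int T^{ab}\nabla_aX_b\,\sqrt{|g|}\,dx=0$, whence $\nabla_aT^{ab}=0$. Clearly $T$ is natural and polynomial. It remains to check the parity condition of Proposition \ref{helm}.

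1. The symbol of $\ell_S$ is $h\mapsto h(\eta,\eta)-|\eta|^2\op{tr}h$, which is nonzero for $n\ge2$. So $\ell_{I_j}$ has order exactly $2j$ for $j\ge1$, and $\ell_{I_0}$ has order $2n+2$. In particular the $I_j$ are independent, and $W\ne0$ generically by Lemma \ref{indep}. At such points $\theta_{I_0}$ has order $2n+2$. The operator $\theta_F$ has order at most $2n+1$. Its symbol in this order is a nonzero multiple of $\det(\hat dI_1,\dots,\hat dI_{n-1},\eta)$ times the symbol of $\ell_{I_n}$. Thus $H\ne0$.

2. Regard $I_0,\dots,I_n$ as functions on the space of algebraic curvature tensors. Their differentials are independent wherever $\op{Ric}$ has simple spectrum and the Weyl part is nonzero, because $I_0$ is the square of the Weyl part plus a function of $\op{Ric}$. The second derivatives of $g$ map onto this space. Hence no nontrivial linear combination of the second order symbols of the $\ell_{I_j}$ vanishes. It follows that generically $W\ne0$ and $\theta_{I_0}$ has order two.

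Over a fixed 2-jet the third derivatives of $g$ map affinely onto the space of tensors $\nabla\op{Rm}$, and $F$ is a homogeneous polynomial of degree $n$ on this space. By Euler's identity its differential is nonzero where $F\ne0$. So $\ell_F$, and with it $\theta_F$, has order three. Therefore $H$ has order five, and $T$ has order at least five. Since the $C_j$ have order three, (\ref{T}) shows that the order of $T$ is at most five.
\end{proof}

\subsection{All divergence-free natural tensors}

On generic metrics the construction is exhaustive. Fix independent scalar invariants $I_1,\dots,I_n$ and let $G_{ij}=g(dI_i,dI_j)$.

\begin{prop}\label{all}
On the set $W\neq0$, the source forms of divergence-free natural tensors are precisely the sums
$$
\sum_{i,j=1}^n\Delta[F_{ij};G_{ij},I_1,\dots,I_n],
$$
where $F_{ij}=F_{ji}$ are arbitrary scalar differential invariants defined on this set.
\end{prop}

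\begin{proof}
These sums are Noether forms by Proposition \ref{noether}. Conversely, write a divergence-free natural tensor as $T=\sum\tau_{ij}\nabla I_i\ot\nabla I_j$; the $\tau_{ij}$ are invariants. For a compactly supported variation $h$ define a vector field $X$ by $X(I_j)=\ell_{I_j}(h)$, and let $h'=h-L_Xg$. Then $\ell_f(h')=\theta_f(h)$ for every invariant $f$. In particular $\ell_{I_j}(h')=0$, and therefore $\theta_{G_{ij}}(h)=-h'(\nabla I_i,\nabla I_j)$. As $T$ is divergence-free,
$$
\int T^{ab}h_{ab}\sqrt{|g|}\,dx=\int T^{ab}h'_{ab}\sqrt{|g|}\,dx
=-\sum\int\tau_{ij}\,\theta_{G_{ij}}(h)\sqrt{|g|}\,dx .
$$
This is the claim with $F_{ij}=-\tau_{ij}\sqrt{|g|}/W$.
\end{proof}

\section{The variational range}\label{S3}

In this section we prove Theorem \ref{Thm3}. A scaling limit turns a divergence-free natural tensor and its Helmholtz operator into polynomials of a special kind, and we study these first.

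\subsection{Conserved symbols}

Let $V=\R^n$. We view $Q\in S^2V$ as a quadratic form on $V^*$ and write $\xi\cdot Q\in V$ for its contraction with $\xi\in V^*$.

\begin{dfn}
A conserved symbol with $N$ legs and of weight $w$ is a polynomial $Q(\xi_1,a_1,\dots,\xi_N,a_N)\in S^2V$ in covectors $\xi_j,a_j$, homogeneous of degree $2$ in each $a_j$ and of total degree $2N+w$ in the $\xi_j$, such that
\begin{itemize}
\item[(G)] $Q$ is invariant under each substitution $a_j\mapsto a_j+t\xi_j$,
\item[(C)] $(\xi_1+\dots+\xi_N)\cdot Q=0$.
\end{itemize}
\end{dfn}

The group $SL_2$ acts on pairs $(\xi,a)$. A nonzero polynomial of bidegree $(d,2)$ with property (G) is a highest weight vector of weight $d-2$. Consequently
\begin{equation}\label{sl2}
d\ge2,\ \text{ and for $d=2$ the polynomial is $SL_2$-invariant.}
\end{equation}
Decompose $Q=\sum Q_d$ by the multi-degree $d=(d_1,\dots,d_N)$ in the $\xi_j$. Each $Q_d$ satisfies (G), so all $d_j\ge2$. Condition (C) becomes
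\begin{equation}\label{Ce}
\sum_j\xi_j\cdot Q_{e-1_j}=0\qquad\text{for every multi-degree }e .
\end{equation}

\begin{lem}\label{braid}
Let the covectors $\xi_i$, $i\in\Lambda$, span $V^*$. If $Q_i\in S^2V$ satisfy $\xi_i\cdot Q_j+\xi_j\cdot Q_i=0$ for all $i,j\in\Lambda$, then all $Q_i=0$. In particular, a conserved symbol of weight $1$ with at least $n$ legs is zero.
\end{lem}

\begin{proof}
The array $Q_i(\xi_j,\xi_l)$ is skew in $i,j$ and symmetric in $j,l$, so it vanishes. For a symbol of weight $1$ let $Q_i$ be the component with $d_i=3$. Then the hypothesis is (\ref{Ce}), and generic $\xi_i$ span $V^*$.
\end{proof}

We say that $Q$ has {\it order four\/} if all $d_j\le4$. A component $Q_d$ has {\it type\/} $(p,q)$ if $d$ has $p$ entries equal to $4$ and $q$ entries equal to $3$. Thus $w=2p+q$.

\begin{lem}\label{four}
Let $Q$ be a conserved symbol of order four and weight $w$.
\begin{enumerate}
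\item If $d_j=4$, then $\xi_j\cdot Q_d=0$. If $d_j=3$, then $Q_d(\xi_j,\xi_j)=0$.
\item If $w>n$ and all components with $p\ge2$ vanish, then $Q=0$.
\item If $2\le n\le4$ and $w>2n-2$, then $Q=0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Use (\ref{Ce}) with $e=d+1_j$. For $d_j=4$ only one term is present. For $d_j=3$ contract once more with $\xi_j$; the other terms drop out by the first case.

2. Fix a set $\Lambda$ of $w-1\ge n$ legs. For $i\in\Lambda$ let $Q_i$ be the component of degree $4$ in $\xi_i$, of degree $3$ on the rest of $\Lambda$, and of degree $2$ elsewhere. Take $e$ equal to $4$ at two legs $i,j\in\Lambda$, to $3$ on the rest of $\Lambda$ and to $2$ elsewhere. As the components with $p=2$ vanish, (\ref{Ce}) reads $\xi_i\cdot Q_j+\xi_j\cdot Q_i=0$. For $i=j$ this holds by part 1. By Lemma \ref{braid} all components with $p=1$ vanish. For a component with $p=0$, (\ref{Ce}) now gives $\xi_i\cdot Q_d=0$ for each of the $w$ legs with $d_i=3$. So it vanishes too.

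3. By part 1, for generic $\xi_j$ a component with $p\ge2$ is a quadratic form on a quotient of $V^*$ of dimension $\max(n-p,0)\le2$, and it has $q$ generic zeros. It can be nonzero only if $n-p=1$ and $q=0$, or $n-p=2$ and $q\le2$. In both cases $w\le2n-2$. So all these components vanish, and part 2 applies.
\end{proof}

For $0\neq v\in V$ let $Z_v$ be the set of arguments with $\xi_j(v)=0$ for all $j$, the $a_j$ being arbitrary.

\begin{lem}\label{six}
Let $n=4$, and let $Q$ be a conserved symbol of order four and weight $6$. Then on $Z_v$ the values of $Q$ are multiples of $v^2$. If $Q$ vanishes on $Z_v$, then $Q=0$.
\end{lem}

\begin{proof}
Write $[ijl]\in V$ for the vector product of $\xi_i,\xi_j,\xi_l$; on $Z_v$ it is a multiple of $v$. For each component we number the legs so that $d_1\ge d_2\ge\dots$, and we use Lemma \ref{four}(1).

The components of types $(3,0)$ and $(2,2)$ have the form
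\begin{equation}\label{cc}
Q_d=c\,[123]^2\qquad\text{and}\qquad Q_d=c\,[123]\,[124]
\end{equation}
respectively. The rational function $c$ is a polynomial, since the complex zero locus of a vector product has codimension two. So on $Z_v$ these components are multiples of $v^2$.

For type $(1,4)$ let first $\xi_1,\dots,\xi_4$ be generic in $v^\perp$ and $\xi_5$ generic in $V^*$. The restriction of $Q_d$ to $v^\perp/\langle\xi_1\rangle$ is a binary quadratic form with three distinct zeros, so it vanishes. Thus $Q_d=v\,y$, where $y\in V$ depends polynomially on the arguments, and $Q_d(\xi_5,\xi_5)=0$ gives $\xi_5(y)=0$. This equality persists on $Z_v$. Exchanging the roles of the legs $2,\dots,5$, we get $\xi_2(y)=\dots=\xi_5(y)=0$ on $Z_v$. Hence $y$ is a multiple of $v$ there.

For type $(0,6)$ and $i\le6$, equation (\ref{Ce}) expresses $\xi_i\cdot Q_d$ through contractions of components of type $(1,4)$. These contractions vanish on $Z_v$. So $\xi_i\cdot Q_d=0$ on $Z_v$, and the first claim is proved.

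Suppose $Q=0$ on $Z_v$. Since $Z_v$ is preserved by rescaling each $\xi_j$, every $Q_d$ vanishes there, and so does each $c$ in (\ref{cc}). But $c$ satisfies (G) and has bidegree $(2,2)$ in every pair $(\xi_j,a_j)$. By (\ref{sl2}) it is $SL_2$-invariant in every pair. Any pair can be moved by $SL_2$ to one with $\xi_j(v)=0$, hence $c=0$ identically. Now $Q=0$ by Lemma \ref{four}(2).
\end{proof}

\subsection{Leading parts}\label{S32}

Let $T$ be a divergence-free natural tensor and $\Delta^{ab}=\sqrt{|g|}\,T^{ab}$, so that
\begin{equation}\label{div}
\D_a\Delta^{ab}+\Gamma^b_{ac}\Delta^{ac}=0 .
\end{equation}
Denote by $u_k$ the collection of $k$-th partial derivatives of $g$. In this subsection and the next we assume that $\Delta$ is polynomial in $u_3,u_4,\dots$ with coefficients smooth in $u_0,u_1,u_2$, and that $H=H_\Delta\ne0$.

Give $u_k$ the weight $k-2$ for $k\ge3$, and give $\D_\z$ the weight $|\z|$. Let $w$ and $m$ be the largest weights of the terms of $\Delta$ and of $H=\sum H^\z\D_\z$. Fix a constant metric $g_0$. The {\it leading parts\/} $\bar\Delta$ and $\bar H$ are the sums of the terms of these weights, taken at $u_0=g_0$, $u_1=0$. They are nonzero: any 1-jet is brought to $(g_0,0)$ by a change of coordinates, and such changes preserve the weight filtration. For a vector field $v$ put $Kv=L_vg_0$.

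\begin{lem}\label{lead}
As operators applied to a symmetric tensor field $h$ on $V$, the leading parts have the following properties.
\begin{enumerate}
\item $\p_a\bar\Delta^{ab}[h]=0$, and $\bar\Delta[h]$ and $\bar H_h$ do not change under $h\mapsto h+Kv$.
\item $\bar H_h$ is skew-adjoint, $\bar H_h\circ K=0$, and $\bar H_h(\p_ih)=0$ for all $i$.
\item $m\le w+2$, and if $m=w+2$ then $\bar H=H_{\bar\Delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_\ve(x)=g_0+\ve^2h(y)$ with $y=x/\ve$. Write $\Delta_\ve[h]=\ve^w\Delta[g_\ve]$ and $H_{\ve,h}=\ve^mH_{g_\ve}$ in the variable $y$. These depend smoothly on $\ve$ and on the jet of $h$, also at $\ve=0$, where they equal $\bar\Delta$ and $\bar H$. We have $H_{\Delta_\ve}=\ve^{w+2-m}H_\ve$, which gives part 3. Skew-adjointness passes to the limit, and (\ref{div}) becomes $\p_a\bar\Delta^{ab}=0$.

The field $X(x)=\ve^3v(x/\ve)$ varies $h$ by $Kv+\ve^2L_vh$. By naturality it varies $\Delta_\ve$ by $\ve^2L_v\Delta_\ve$ and $H_\ve$ by $\ve^2[L_v,H_\ve]$. Moreover (\ref{HX}) gives $H_{\ve,h}(Kv+\ve^2L_vh)=0$. The remaining claims follow as $\ve\to0$; for the last claim of part 2 take $v$ constant and divide by $\ve^2$ first.
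\end{proof}

Fix a tensor field $b$ whose components are quadratic polynomials, and let
$$
h=b+\sum_{j=1}^Nt_j\vp_j,\qquad\vp_j=e^{\xi_j(y)}a_j^2 .
$$
Evaluating at $t=0$, $y=0$, define the {\it polarizations\/}
$$
Q=\p_{t_1}\cdots\p_{t_N}\bar\Delta[h],\qquad
B_j=\Bigl(\prod_{i\ne j}\p_{t_i}\Bigr)\bar H_h(\vp_j).
$$
The jets of exponentials span the jet space. Hence $Q$ determines the Taylor term of degree $N$ of $\bar\Delta$ at $b$, and $B_j$ determines that of degree $N-1$ of the coefficients of $\bar H$. At other points $y$ both expressions are multiplied by $e^{\sum\xi_j(y)}$, because the derivatives of $b$ of order $\ge2$ are constant.

By Lemma \ref{lead}, $Q$ and $B_j$ are conserved symbols of weights $w$ and $m-2$. Here (C) for $B_j$ comes from $K^*\circ\bar H=0$. The linear field $\p_ib$ lies in the image of $K$, so the identity $\bar H_h(\p_ih)=0$ polarizes to
\begin{equation}\label{syz}
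\sum_{j=1}^N\xi_j\ot B_j=0 .
\end{equation}
Taking $\xi_j$ outside the span of the other covectors and using continuity, we get
\begin{equation}\label{cyl}
B_j=0\quad\text{whenever the $\xi_i$, $i\ne j$, do not span }V^*.
\end{equation}

\subsection{A lower bound for the weight}

\begin{prop}\label{bound}
Every monomial in the coefficients of $\bar H$ has at least $n$ factors of positive weight, and $m\ge n+4$. Consequently $w\ge n+2$.
\end{prop}

\begin{proof}
By (\ref{cyl}), $B_j=0$ for $N\le n$ and every $b$. This is the first claim.

Let $s$ be the order of the operator $\bar H$, and let $P(\eta,a,a')$ be its principal symbol at some jet, evaluated on $a^2$ and $a'^2$. Skew-adjointness gives $P(\eta,a',a)=(-1)^{s+1}P(\eta,a,a')$. Since $\bar H\circ K=0$, property (G) holds for both pairs $(\eta,a)$ and $(\eta,a')$. By (\ref{sl2}), $s\ge2$. If $s=2$, then $P$ is invariant under two copies of $SL_2$, which generate $SL_3$ acting on the triples $(\eta,a,a')$. Hence $P(\eta,a,a')=P(-\eta,a',a)=-P(\eta,a,a')$ at every jet, which is impossible. So $s\ge3$.

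The coefficients of order $s$ have weight $m-s\ge n$, so $m\ge n+3$. Suppose that equality holds. Then these coefficients have exactly $n$ factors of positive weight, and $B_1\ne0$ for $N=n+1$ and some $b$. By (\ref{syz}) and Cramer's rule,
$$
B_j=(-1)^j\det(\xi_1,\dots,\widehat{\xi_j},\dots,\xi_{n+1})\cdot C .
$$
Here $C$ is a polynomial, because these determinants are coprime. It is a conserved symbol of weight $m-2-n=1$ with $n+1$ legs. By Lemma \ref{braid} it vanishes, a contradiction. The bound on $w$ follows from Lemma \ref{lead}(3).
\end{proof}

\subsection{Tensors of order four}

\begin{lem}\label{poly}
If a divergence-free natural tensor has order at most four, then $\Delta$ is polynomial in $u_3,u_4$ with coefficients smooth in $u_0,u_1,u_2$.
\end{lem}

\begin{proof}
Let $\delta_k=\delta_k(\xi,a)$ be the derivative in $u_k$ along $\xi^k\ot a^2$. Then $[\delta_k,\D_i]=\xi_i\,\delta_{k-1}$, where $\xi_i$ are the components of $\xi$. Applying $\delta_5$ to (\ref{div}) gives $\xi\cdot\delta_4\Delta=0$. Applying $\delta_4$ and contracting with $\xi$ then gives $(\delta_3\Delta)(\xi,\xi)=0$ wherever $u_1=0$.

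So at $u_1=0$, any composition of $N$ operators $\delta_3,\delta_4$ sends $\Delta$ to a quadratic form vanishing at the $N$ covectors involved. For $N=\binom{n+1}2$ and generic covectors this form is zero. Thus all derivatives of this order in $u_3,u_4$ vanish at $u_1=0$. By a change of coordinates they vanish everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Assume $H\ne0$. By hypothesis or by Lemma \ref{poly}, \S\ref{S32} applies in all three cases.

{\it Case 3.} A factor $u_k$, $k\ge3$, carries two more derivatives than its weight. By Proposition \ref{bound} every term of $\bar H$ contains at least $m+2n\ge3n+4$ derivatives, including those in $\D_\z$. Passing from $\Delta$ to $H$ preserves the number of derivatives in a term, so this contradicts the hypothesis.

{\it Case 2.} All polarizations $Q$ of $\bar\Delta$ have order four and weight $w\ge n+2$, and they have no components with $p\ge2$. By Lemma \ref{four}(2) they vanish, which contradicts $\bar\Delta\ne0$.

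{\it Case 1.} Proposition \ref{bound} and Lemma \ref{four}(3) give $n+2\le m-2\le w\le2n-2$. Hence $n=4$, $w=6$ and $m=8$, so that $\bar H=H_{\bar\Delta}$. We show that every polarization $Q$ of $\bar\Delta$ with $N\ge1$ legs vanishes, which is again a contradiction.

Add a leg $(\xi_0,a_0)$ with $\xi_0=-\xi_1-\dots-\xi_N$, and put $\alpha_0=Q(a_0,a_0)$. Let $\alpha_j$ be obtained from $\alpha_0$ by exchanging the legs $0$ and $j$. The equality $\bar H=\ell_{\bar\Delta}-\ell_{\bar\Delta}^*$ polarizes to
$$
B_j(a_0,a_0)=\alpha_0-\alpha_j .
$$
By (\ref{cyl}) all $\alpha_j$ coincide on $Z_v$. By Lemma \ref{six}, $\alpha_j$ is divisible there by $a_j(v)^2$. Therefore
\begin{equation}\label{prod}
\alpha_0=f\cdot\prod_{j=0}^Na_j(v)^2\quad\text{on }Z_v,
\end{equation}
where $f$ does not depend on the $a_j$.

We now move $v$. Take a basis $e_1,\dots,e_4$ of $V^*$ such that $v=(0,0,0,1)$ in the dual basis, and write a given point of $Z_v$ as $\xi_j=\sum_{i\le3}c_{ji}e_i$. Put
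$$
\xi_j(s)=\sum_{i\le3}c_{ji}(e_i-s\,e_{i+1}),\qquad v(s)=(s^3,s^2,s,1).
$$
All $\xi_j(s)$ annihilate $v(s)$, so (\ref{prod}) holds along this family with some function $f(s)$. Its left side is a polynomial in $s$ of degree at most $2N+6$. Taking all $a_j=e_4$ shows that $f(s)$ is a polynomial. Taking all $a_j=e_1$ shows that $s^{6N+6}f(s)$ has degree at most $2N+6$. Hence $f=0$.

Thus $Q$ vanishes on $Z_v$, and $Q=0$ by Lemma \ref{six}.
\end{proof}

\section{Examples and counter-examples}\label{S4}

\subsection{The two sides of the criterion}

{\bf Example.} Let the local diffeomorphisms of $B$ act on nonzero 1-forms. By the Darboux theorem the generic orbits are open, so $r=0$. Every Noether form is therefore variational, whatever its order.

\smallskip

{\bf Example.} Let the translations of $\R^n\times\R$ act on functions $u(x)$. The derivatives of $u$ are invariants, so $r=\infty$. For $n=1$ we have $\Delta[u_{xxx};u_{xx},u_x]=\Delta_1\,du\we dx$ with
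$$
\Delta_1=\D_x^2(u_{xx}u_{xxx})+\D_x(u_{xxx}^2).
$$
Both $\Delta_1$ and $u_x\Delta_1$ are total derivatives, while the scalar expression $\Delta_1$ has odd order and so is not variational.

\subsection{The fifth order tensor}

For the invariants of Theorem \ref{Thm2}(2) put $P_j^{abcd}=\p I_j/\p R_{abcd}$. The usual formula for the variation of curvature shows that $T^{ab}$ is the symmetric part of
$$
-\sum_{j=0}^n\Bigl(2\nabla_c\nabla_d\bigl(C_jP_j^{acbd}\bigr)+C_jP_j^{acde}R^b{}_{cde}\Bigr).
$$
Adding any nonzero multiple of $T$ to the Einstein tensor gives a generally covariant source form that obeys the contracted Bianchi identity and has no action.

Such tensors are hard to detect by direct computation. By Theorem \ref{Thm3}(3), a polynomial counter-example in dimension four has terms with at least 16 derivatives. In addition, the obstruction disappears on metrics with symmetry.

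\begin{prop}
The Helmholtz operator of a divergence-free natural tensor vanishes at every metric that admits a nowhere zero Killing field $X$.
\end{prop}

\begin{proof}
Differentiating $H_{g+th}(L_X(g+th))=0$ at $t=0$ gives $H_g(L_Xh)=0$. Every jet of a symmetric tensor is the jet of some $L_Xh$.
\end{proof}

\section{Conclusion}

In \cite{KL} the quotient of the jet space by an algebraic pseudogroup is treated as a differential equation, with $n$ invariants as independent variables and the others as unknowns. Informally, our results say the following.
\begin{quote}
{\it Symmetries and conservation laws make a source form descend to the quotient. They do not make it closed there, unless the quotient has no unknown functions at all.}
\end{quote}
For metrics the quotient is large, and Takens' conjecture holds in low orders only because non-closed forms on this quotient cannot be written with so few derivatives. In dimension four they first appear in order five. Whether the same threshold holds in all higher dimensions remains to be decided.

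\end{document}
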